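\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\,\textup{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}

\title{On the variance of the nodal surplus of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variance of the nodal surplus of the standard Laplacian on a metric graph with rationally independent edge lengths. Alon, Band and Berkolaiko conjectured that this variance is of the order of the first Betti number $\beta$, and proposed that it never exceeds $\beta/4$, its value on graphs with disjoint cycles. We disprove the proposed bound. More precisely: (i) on a triangle with many parallel and pendant edges the variance can exceed $\beta/4$ by a multiple of $\log^2\beta$; (ii) there are planar graphs with arbitrarily large $\beta$ on which it exceeds $(1/4+c)\beta$, with a fixed $c>0$, for every rationally independent choice of lengths; and (iii) a linear upper bound does hold on loopless graphs whose blocks have a bounded number of branch vertices.
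\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the spectral geometry of quantum graphs asks which features of an eigenfunction are dictated by the topology of the graph. For the number of zeros there is a precise answer: a generic $j$-th eigenfunction has $j-1+\sigma_j$ zeros, where the \emph{nodal surplus} $\sigma_j$ lies between $0$ and the first Betti number $\beta$ \cite{GSW04,Ber08,BBS12}. If the edge lengths are rationally independent, then the sequence $(\sigma_j)$ has a limiting distribution, whose mean is always $\beta/2$ \cite{ABB18}.

The next quantity to understand is the variance. As part of their universality conjecture, which makes precise a prediction of Gnutzmann, Smilansky and Weber \cite{GSW04}, Alon, Band and Berkolaiko \cite[Conjecture~3.1]{ABB24} assert that $\beta/C\le\Var(\sigma)\le C\beta$ for large $\beta$, with a universal constant $C$; see \cite[Section~4.3.1]{BG26} for a recent account. In \cite[Section~3.4]{ABB24} they also propose the sharp form of the upper estimate, namely that
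\begin{equation}\label{eq:bound}
 \Var(\sigma)\le\frac{\beta}{4}\qquad\text{for all graphs.}
\end{equation}
There are two good reasons to expect this.

Firstly, if the cycles of the graph are disjoint, then $\sigma$ is a sum of $\beta$ independent fair coins, and \eqref{eq:bound} is an equality \cite{ABB18}. In the simplest case of overlapping cycles, a bundle of parallel edges, the interaction lowers the variance (Example~\ref{ex:pumpkin} below).

Secondly, the computations in \cite{ABB24} cover complete graphs, ladders, square lattices and random graphs with $6\le\beta\le55$. They gave values between $\beta/10$ and $\beta/5$ throughout.

We show that \eqref{eq:bound} is nevertheless false. The construction uses two devices with counterparts in the work of Kennedy and Rohleder on hot spots \cite[Sections~6.2 and~7]{KR21}. One, following that work, is to shrink all but a few chosen edges, so that these determine the behaviour of the eigenfunction. The other is to replace a single edge by a large bunch of edges, which can defeat a plausible geometric principle while leaving the eigenvalue equation explicit. Here one long edge turns the nodal surplus into a function of independent random phases, and the bunches act as amplifiers: the signs carried by $m$ parallel edges respond to their total coupling with a factor $\log m$. On a single bunch this costs a multiple of $\log m$ in the variance. Between two bunches it produces a covariance of order $\log^2m$, and on a suitable triangle these covariances have a positive sum (Theorem~\ref{thm:triangle}). Gluing many such triangles together gives an excess proportional to $\beta$, whatever the edge lengths (Theorem~\ref{thm:main}).

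In the positive direction, we prove that $\Var(\sigma)\le21(w+2)\beta$ on every loopless graph whose blocks have at most $w$ branch vertices each (Theorem~\ref{thm:linear}). Linear growth was previously established for graphs with disjoint cycles, stowers and mandarins \cite{ABB18,ABB24}. We do not decide whether a linear upper or lower bound holds for all graphs, and we do not discuss the shape of the limiting distribution.

In Section~\ref{sec:prelim} we recall how the distribution of $\sigma$ is computed and split $\sigma$ into contributions of blocks. Section~\ref{sec:examples} works out these contributions for some special graphs. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:failure} and~\ref{sec:linear}. Section~\ref{sec:questions} collects open questions, and the appendix contains the local limit theorem behind the amplification.

\section{Preliminaries}\label{sec:prelim}

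\subsection{Metric graphs and the nodal surplus}

The following is in force throughout.

\begin{assumption}
The graph $\Gamma$ is finite and connected, has $V$ vertices and $E\ge2$ edges, and has neither loops nor vertices of degree two. Parallel edges are allowed.
\end{assumption}

We write $\beta=E-V+1$ and call an edge incident to a vertex of degree one a \emph{tail}. Given edge lengths $\ell=(\ell_e)$ with sum $L$, let $0=\mu_1<\mu_2\le\dots$ be the eigenvalues of the Laplacian with standard (continuity--Kirchhoff) vertex conditions. An eigenvalue $\mu_j$ is \emph{generic} if it is simple and its eigenfunction vanishes at no vertex. In this case $\sigma_j$ is the number of zeros of the eigenfunction minus $j-1$. For rationally independent $\ell$ each value has a limiting frequency among the generic indices \cite[Theorem~2.1]{ABB18}, and $\sigma$ denotes a random variable with this distribution. Since $\E\sigma=\beta/2$, we work with
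\[
 X:=2\sigma-\beta,\qquad \Var(\sigma)=\tfrac14\,\E X^2 .
\]

We write $p(x)=1/(\pi(1+x^2))$ for the standard Cauchy density, and set
\[
 \rho(x)=-\frac{p'(x)}{p(x)}=\frac{2x}{1+x^2},\qquad g(x)=\frac2\pi\arctan x .
\]
Thus $\E\sgn(\xi+x)=g(x)$ if $\xi$ is standard Cauchy. The signature $\sig M$ of a real symmetric matrix is the number of its positive eigenvalues minus the number of its negative ones.

\subsection{Random phases}

Let $\Sigma$ be the set of all $\kappa\in(\R/2\pi\mathbb Z)^E$ such that $1$ is a generic eigenvalue of $\Gamma$ with edge lengths $\kappa_e\in(0,2\pi]$, and let $\sigma(\kappa)$ be its nodal surplus. We use the following known facts, which go back to Barra and Gaspard \cite{BaGa00} and Colin de Verdi\`ere \cite{CdV15}; see \cite[Section~3 and Appendix~A]{ABB18}.

\begin{proposition}\label{prop:BG}
The set $\Sigma$ is a smooth hypersurface. It lies in the zero set of a real trigonometric polynomial of degree at most one in each variable, whose partial derivatives at any point of $\Sigma$ are all nonzero and of the same sign. Let $\nu$ be the unit normal with positive entries and $\textup{d}s$ the surface measure. If $\ell$ is rationally independent, then
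\[
 \frac{\pi}{(2\pi)^EL}\,(\nu\cdot\ell)\d s
\]
is a probability measure on $\Sigma$, under which $\sigma(\kappa)$ has the distribution of $\sigma$.
\end{proposition}

As in \cite[Section~3.3]{ABB24}, we separate the contributions of the edges. Set $\P_e=\pi(2\pi)^{-E}\nu_e\d s$. These measures are mutually absolutely continuous, and each has mass one because the proposition holds for a dense set of $\ell$. Moreover,
\begin{equation}\label{eq:mixture}
 \Var(\sigma)=\frac14\sum_e\frac{\ell_e}{L}\,\E_eX^2 .
\end{equation}
So $\P_e$ describes the limit in which all edges but $e$ shrink to zero.

\begin{lemma}\label{lem:iid}
Under $\P_e$ the phases $\kappa_{e'}$, $e'\ne e$, are independent and uniformly distributed. Almost surely $\sin\kappa_{e'}\neq0$ for all edges $e'$, including $e$.
\end{lemma}

\begin{proof}
By the area formula, the density of these phases with respect to the uniform distribution is half the number of $\kappa_e$ for which $\kappa\in\Sigma$. There are at most two such $\kappa_e$, and the total mass is one, so the density equals one. The last assertion follows from mutual absolute continuity.
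\end{proof}

Let $H=H(\kappa)$ be the symmetric matrix, indexed by the vertices, with quadratic form
\[
 \langle f,Hf\rangle=\sum_{e=uv}\big((f_u^2+f_v^2)\cot\kappa_e-2f_uf_v\csc\kappa_e\big).
\]
For $\kappa\in\Sigma$ with all $\sin\kappa_e\ne0$, its kernel is spanned by the vector $\psi$ of vertex values of the eigenfunction. For $e=uv$ put $Y_e=\sgn(\psi_u\psi_v\sin\kappa_e)$. The next formula is a form of the usual Dirichlet-to-Neumann counting argument.

\begin{lemma}\label{lem:index}
For such $\kappa$ we have $X=\sig H-\sum_eY_e$.
\end{lemma}

\begin{proof}
Consider the form $\int_\Gamma(f'^2-f^2)$ on $H^1(\Gamma)$. With respect to it, $H^1(\Gamma)$ is the orthogonal sum of the functions vanishing at all vertices and the edgewise solutions of $-f''=f$. On the latter the form is given by $H$. Hence the number of eigenvalues below $1$ is $\sum_e\lfloor\kappa_e/\pi\rfloor+n_-(H)$, where $n_-$ counts negative eigenvalues. The eigenfunction has $\lfloor\kappa_e/\pi\rfloor+(1-Y_e)/2$ zeros on $e$. Subtract, and use $2n_-(H)=V-1-\sig H$.
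\end{proof}

\subsection{Blocks and their loads}\label{sec:blocks}

A \emph{block} of $\Gamma$ is a maximal connected subgraph without a cut vertex of its own; in particular, each bridge is a block. The Betti numbers $\beta_B$ of the blocks add up to $\beta$. The following decomposition is a version of the local surpluses of \cite{ABB18}.

Fix an edge $e_0$ and an endpoint $r$ of it, and work under $\P_{e_0}$. Let $B_0$ be the block containing $e_0$. The \emph{root} $r_B$ of a block $B$ is its vertex closest to $r$, and the \emph{children} of $B$ are the blocks rooted at its other vertices. Blocks containing $r$ have depth zero, and the children of a block of depth $j$ have depth $j+1$.

Starting from the deepest blocks, we define:
\begin{enumerate}
\item the \emph{load} $\Theta_z=\sum_{B':\,r_{B'}=z}\Lambda_{B'}$ at each vertex $z\neq r_B$ of $B$;
\item the matrix $M_B$, formed like $H$ from the edges of $B$ alone, with these loads added to the diagonal;
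\item the matrix $K_B$ obtained by deleting the row and column of $r_B$, and the Schur complement $\Lambda_B=\det M_B/\det K_B$.
\end{enumerate}
Finally, set
\begin{equation}\label{eq:XB}
 X_B=\sig K_B-\sum_{e\in B}Y_e .
\end{equation}

\begin{lemma}\label{lem:blocks}
Almost surely all $K_B$ are invertible and $X=\sum_BX_B$. Each $X_B$ is a function of the phases in $B$ and the loads at its non-root vertices. If $B\neq B_0$, then $\E_{e_0}X_B=0$.
\end{lemma}

\begin{proof}
The entries of $M_B$ are rational functions of $\zeta_e=e^{i\kappa_e}$, $e\in B$. At $\zeta=0$ we have $\cot\kappa_e=-i$ and $\csc\kappa_e=0$, so that $M_B$ is diagonal with non-real entries. Hence, for fixed real loads, no principal minor of $M_B$ vanishes identically. By Lemma~\ref{lem:iid} and induction, $K_B$ is almost surely invertible for $B\ne B_0$.

Let $H'$ be $H$ without the row and column of $r$. Since $\ker H$ is spanned by $\psi$ and $\psi_r\ne0$, the matrix $H'$ is invertible and $\sig H=\sig H'$. Eliminating vertices block by block shows that $H'$ is congruent to $\bigoplus_BK_B$. So $K_{B_0}$ is invertible as well, and Lemma~\ref{lem:index} gives $X=\sum_BX_B$.

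The same elimination shows that $M_B\psi|_B$ vanishes at the non-root vertices. This determines $\psi|_B/\psi_{r_B}$, and hence $X_B$. Reversing the signs of all phases in $B$ and its descendants reverses $M_B$ and $X_B$, which proves the last claim.
\end{proof}

\section{The variance on special graphs}\label{sec:examples}

For a bundle of parallel edges we write
\[
 T=\sum_e\cot\kappa_e,\qquad c=\sum_e\csc\kappa_e,\qquad S=\sum_e\sgn\sin\kappa_e .
\]
Replacing $\kappa_e$ by $\kappa_e+\pi$ fixes $\cot\kappa_e$ and reverses $\sin\kappa_e$. So for independent uniform phases the signs in $S$ are independent fair coins, even given all the cotangents.

\begin{example}\label{ex:pumpkin}
A \emph{pumpkin} consists of $d$ parallel edges from the root to a vertex $z$. Normalising $\psi$ to be one at the root, we have $\psi_z=c/(T+\Theta_z)$ and
\[
 X_B=\sgn(T+\Theta_z)\,(1-S\sgn c).
\]
For $d=1$ this is zero, so bridges contribute nothing. A tail pointing away from $r$ has $\Lambda_B=-\tan\kappa_e$, which is standard Cauchy if $e\neq e_0$.

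For general $d$ and $B\ne B_0$ we obtain $\E X_B^2=d+1-2\,\E[S\sgn c]$. Given the cotangents, $\sgn c$ is an odd, monotone function of the $d$ signs, and $\E[S\sgn c]$ is its total influence. This is at least one by the Poincar\'e inequality on the discrete cube. Therefore $\E X_B^2\le d-1=\beta_B$, in agreement with \eqref{eq:bound}.
\end{example}

\begin{example}\label{ex:triangle}
The \emph{pumpkin triangle} $\Delta(m,n,N)$ has three main vertices $o,u,v$. Bundle $1$ consists of $m$ edges from $o$ to $u$, bundle $2$ of $m$ edges from $o$ to $v$, and bundle $3$ of $n$ edges from $u$ to $v$. In addition, $N$ tails are attached to each of $u$ and $v$. The Betti number is $2m+n-2$.

Suppose this graph is attached to the rest of $\Gamma$ at $o$ only and does not contain $e_0$. Then all its phases are independent, and the loads $\Theta_u,\Theta_v$ are independent Cauchy variables of scale $N$. With $\psi_o=1$,
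\begin{equation}\label{eq:K}
 K=\begin{pmatrix}\Theta_u+T_1+T_3&-c_3\\-c_3&\Theta_v+T_2+T_3\end{pmatrix},
 \qquad K\begin{pmatrix}\psi_u\\ \psi_v\end{pmatrix}=\begin{pmatrix}c_1\\c_2\end{pmatrix}.
\end{equation}
Writing $f_u=\sgn\psi_u$ and $f_v=\sgn\psi_v$, its contribution to $X$ is
\begin{equation}\label{eq:XDelta}
 X_\Delta=\sig K-f_uS_1-f_vS_2-f_uf_vS_3 .
\end{equation}
\end{example}

\section{Summary of results}\label{sec:main}

\subsection{On the bound $\beta/4$}

Our main result is that \eqref{eq:bound} fails, and not only in a lower-order term or for special edge lengths.

\begin{theorem}\label{thm:main}
There are a constant $a>1/4$ and planar graphs $\Gamma_k$ with Betti numbers $\beta(\Gamma_k)\to\infty$ such that
\[
 \frac{\Var(\sigma)}{\beta(\Gamma_k)}\longrightarrow a\qquad\text{as }k\to\infty,
\]
uniformly over all rationally independent edge lengths of $\Gamma_k$.
\end{theorem}

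The failure already occurs on a graph in which all cycles lie on three vertices.

\begin{theorem}\label{thm:triangle}
For every sufficiently small $\eps>0$ there is $\gamma>0$ with the following property. Let
\[
 \Delta_N=\Delta\big(\lfloor N/\log N\rfloor,\lfloor\eps N\rfloor,N\big),
\]
let $\beta_N$ be its Betti number, and attach one further tail $e_0$ at $o$. As $\ell_{e_0}/L\to1$ through rationally independent lengths, $\Var(\sigma)$ converges to a number $v_N$, and
\[
 v_N=\frac{\beta_N}{4}+(\gamma+o(1))\log^2\beta_N\qquad\text{as }N\to\infty .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:failure}.

\subsection{On linear growth}

A \emph{branch vertex} of a block is a vertex incident to at least three edges of that block.

\begin{theorem}\label{thm:linear}
Suppose every block of $\Gamma$ has at most $w$ branch vertices. Then for all rationally independent edge lengths,
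\[
 \Var(\sigma)\le21\,(w+2)\,\beta .
\]
\end{theorem}

There is no restriction on the degrees, on the number of blocks, or on the number of edges in a block. The graphs of Theorem~\ref{thm:main} have $w=3$. So in this class the supremum of $\Var(\sigma)/\beta$ is finite, but larger than $1/4$. The proof is given in Section~\ref{sec:linear}.

\section{On the failure of the bound $\beta/4$}\label{sec:failure}

\subsection{The second moment on a pumpkin triangle}

Let $A,B$ be independent standard Cauchy variables, and let $\varpi(T,c)$ be the density of $\big(\frac{A-B}2,\frac{A+B}2\big)$. Both marginals of $\varpi$ equal $p$, and its characteristic function is
\begin{equation}\label{eq:char}
 (\theta_1,\theta_2)\mapsto\exp\big(-\max(|\theta_1|,|\theta_2|)\big).
\end{equation}
The amplification described in the introduction is the second part of the following result, which is proved in the appendix.

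\begin{proposition}\label{prop:amplify}
Consider a bundle of $m$ edges with independent uniform phases. As $m\to\infty$, the law of $(T,c)/m$ converges to $\varpi$, and the signed measure
\[
 D\mapsto\frac1{\log m}\,\E\big[S\,\mathbf 1_D\big((T,c)/m\big)\big]
\]
converges to $-\frac2\pi\,\partial_c\varpi$. Both limits hold in total variation.
\end{proposition}

To describe the limit of \eqref{eq:K}, let $x,y,b_1,b_2$ be independent standard Cauchy variables. Independently of them let $(T',c')$ have density $\varpi$, and put $(T,c)=\eps(T',c')$ and $R=-(\partial_c\varpi/\varpi)(T',c')$. In terms of the underlying variables $R=\rho(A)+\rho(B)$, so $R$ is bounded. Define
\begin{equation}\label{eq:limitsigns}
\begin{gathered}
 D=(x+T)(y+T)-c^2,\\
 F_u=\sgn\frac{b_1(y+T)+cb_2}{D},\qquad F_v=\sgn\frac{b_2(x+T)+cb_1}{D},
\end{gathered}
\end{equation}
and
\[
 \gamma_1(\eps)=\E\big[F_uF_v\,\rho(b_1)\rho(b_2)\big],\qquad
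 \gamma_2(\eps)=\E\big[F_v\,\rho(b_1)R\big].
\]

\begin{lemma}\label{lem:expansion}
For fixed $\eps>0$ and $N\to\infty$,
\[
 \E X_{\Delta_N}^2=\beta_N+\frac8{\pi^2}\big(\gamma_1(\eps)+2\gamma_2(\eps)+o(1)\big)\log^2N .
\]
\end{lemma}

\begin{proof}
Write $m=\lfloor N/\log N\rfloor$ and $n=\lfloor\eps N\rfloor$, so that $\log m\sim\log n\sim\log N$. We expand the square of \eqref{eq:XDelta}. The diagonal terms give $2m+n+O(1)=\beta_N+O(1)$.

The quantities $\sig K$, $f_u$ and $f_v$ are bounded, and depend on bundle $i$ only through $(T_i,c_i)$. By Proposition~\ref{prop:amplify}, applied conditionally on the other bundles and the loads, each cross term containing $\sig K$ is $O(\log N)$. Using the symmetry between $u$ and $v$, we arrive at
\begin{equation}\label{eq:expand}
 \E X_{\Delta_N}^2=\beta_N+2\,\E[f_uf_vS_1S_2]+4\,\E[f_vS_1S_3]+O(\log N).
\end{equation}

Regard $f_u,f_v$ as functions of the five independent variables
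\[
 (T_1,c_1)/m,\quad (T_2,c_2)/m,\quad (T_3,c_3)/n,\quad x=\Theta_u/N,\quad y=\Theta_v/N .
\]
The convergence in Proposition~\ref{prop:amplify} is in total variation. So in \eqref{eq:expand} we may replace the measure belonging to each bundle by its limit, with an error $o(\log^2N)$.

The signs $f_u,f_v$ do not change if $K$ is divided by $N$ and $(c_1,c_2)$ by $m$. Since $m/N\to0$ and $n/N\to\eps$, they converge almost everywhere to $F_u,F_v$, with $b_i=c_i/m$. These limits do not involve $T_1$ or $T_2$, and integrating $-\partial_c\varpi$ over its first variable gives $-p'=\rho p$. By dominated convergence, the two expectations in \eqref{eq:expand} are therefore $(2/\pi)^2(\gamma_1+o(1))\log^2N$ and $(2/\pi)^2(\gamma_2+o(1))\log^2N$.
\end{proof}

\subsection{The sign of the leading term: proof of Theorem~\ref{thm:triangle}}

We show that for small $\eps$ the covariance between the two bundles at $o$ is positive and outweighs the others.

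\begin{lemma}\label{lem:gamma1}
We have $\liminf_{\eps\to0}\gamma_1(\eps)/\eps>0$.
\end{lemma}

\begin{proof}
The denominator $D$ cancels in $F_uF_v$. With $q=b_2/b_1$,
\[
 F_uF_v=\sgn(b_1b_2)\,\sgn(y+T+qc)\,\sgn(x+T+c/q).
\]
Averaging over $x$ and $y$ gives
\[
 \gamma_1=\E\big[\,|\rho(b_1)\rho(b_2)|\,J(q)\big],\qquad
 J(q)=\E_{T,c}\big[g(T+qc)\,g(T+c/q)\big].
\]
Now insert $g(z)=\frac2\pi\int_0^\infty e^{-s}\sin(sz)\,s^{-1}\d s$. Fubini's theorem applies, since the integral of the absolute value is $O(\log(2+|z|))$. Writing the product of two sines as a difference of cosines and using \eqref{eq:char}, we find
\[
 J(q)=\frac2{\pi^2}\int_0^\infty\!\!\int_0^\infty e^{-s-t}\,
 \frac{e^{-\eps M_-}-e^{-\eps M_+}}{st}\d s\d t,
\]
where
\[
 M_\pm=\max\big(|s\pm t|,\ \big|s|q|\pm t/|q|\big|\big).
\]
For all $s,t>0$ and $q\ne0$ we have $M_-<M_+$. Thus the integrand is positive, and after division by $\eps$ it has a positive limit as $\eps\to0$. The claim follows from Fatou's lemma.
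\end{proof}

\begin{lemma}\label{lem:gamma2}
We have $\gamma_2(\eps)=O\big(\eps^{3/2}\log(1/\eps)\big)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $U=x+T$, so that $F_v=\sgn(D)\sgn(b_2U+cb_1)$. For fixed $U$ and $c$, the variable $b_2U+cb_1$ is Cauchy of scale $|U|+|c|$. Hence
\[
 \E_{b_1,b_2}\big[\rho(b_1)\sgn(b_2U+cb_1)\big]
 =\frac{\textup{d}}{\textup{d}h}\Big|_{h=0}g\Big(\frac{ch}{|U|+|c|}\Big)
 =\frac2\pi\,\frac{c}{|U|+|c|}.
\]
Also $\E_y\sgn D=\sgn(U)\,g(T-c^2/U)$. It follows that $\gamma_2=\frac2\pi\E[R\,\Phi(T,c)]$, where
\[
 \Phi(T,c)=\int_\R p(U-T)\sgn(U)\,g\Big(T-\frac{c^2}U\Big)\frac{c}{|U|+|c|}\d U .
\]

We estimate $\partial_c\Phi$. Set $\lambda(c)=1+\log(1+1/|c|)$. Splitting at $|U|=1$ shows that
\begin{equation}\label{eq:log}
 \int_\R\frac{p(U-T)}{|U|+|c|}\d U\le\lambda(c)\qquad\text{for all }T .
\end{equation}
Differentiating the last factor in $\Phi$ produces $|U|/(|U|+|c|)^2$. As $|g(T-c^2/U)|\le|g(T)|+c^2/|U|$, the corresponding integral is at most
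\[
 |g(T)|\,\lambda(c)+\int_\R\frac{p(U-T)\,c^2}{(|U|+|c|)^2}\d U
 \le\lambda(c)\min(1,|T|)+\min(1,|c|).
\]
When we differentiate $g$, we use $g'=2p$, $p\le1/\pi$ and the substitution $z=c^2/U$. By \eqref{eq:log} the resulting integral is at most
\begin{align*}
 \frac4\pi\int_\R p\Big(T-\frac{c^2}U\Big)\frac{c^2}{|U|(|U|+|c|)}\d U
 &=\frac4\pi\int_\R p(T-z)\frac{|c|}{|c|+|z|}\d z\\
 &\le\frac4\pi\,\lambda(c)\min(1,|c|).
\end{align*}
These bounds are locally integrable in $c$. So the bounded function $\Phi$ is locally absolutely continuous in $c$, with
\[
 |\partial_c\Phi(T,c)|\le4\,\lambda(c)\min(1,|T|+|c|).
\]

By the definition of $R$, integration by parts gives $\E[R\,\Phi(T,c)]=\eps\,\E\,\partial_c\Phi(T,c)$. Both $T$ and $c$ are Cauchy of scale $\eps$. Consequently $\E\lambda(c)^2=O(\log^2(1/\eps))$ and $\E\min(1,|T|+|c|)^2=O(\eps)$, and the Cauchy--Schwarz inequality completes the proof.
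\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
By Lemmas~\ref{lem:gamma1} and~\ref{lem:gamma2}, the number
\[
 \gamma=\frac2{\pi^2}\big(\gamma_1(\eps)+2\gamma_2(\eps)\big)
\]
is positive for all sufficiently small $\eps$. By \eqref{eq:mixture}, the variance tends to $\frac14\E_{e_0}X^2$ as $\ell_{e_0}/L\to1$. All blocks other than the triangle are bridges, so Lemma~\ref{lem:blocks} and the examples in Section~\ref{sec:examples} give $v_N=\frac14\E X_{\Delta_N}^2$. Now apply Lemma~\ref{lem:expansion} and note that $\log\beta_N\sim\log N$.
\end{proof}

\subsection{Gluing triangles: proof of Theorem~\ref{thm:main}}

Fix $\eps$ and $N$ such that $v_N>\beta_N/4$. Let $\Gamma_k$ consist of $k$ copies of $\Delta_N$ with their vertices $o$ identified. This graph is planar and has Betti number $k\beta_N$.

Let $e_0$ be any edge of $\Gamma_k$. The $k-1$ copies not containing $e_0$ are as in Example~\ref{ex:triangle}, and their contributions to $X$ depend on disjoint sets of phases. Under $\P_{e_0}$ these contributions are therefore independent, with mean zero and second moment $4v_N$. By \eqref{eq:XB}, the contribution of the remaining copy is bounded by a constant depending only on $\Delta_N$. Hence
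\[
 \E_{e_0}X^2=4kv_N+O(\sqrt k),
\]
uniformly in $e_0$. By \eqref{eq:mixture}, the theorem holds with $a=v_N/\beta_N>1/4$.\qed

\section{On linear growth: proof of Theorem~\ref{thm:linear}}\label{sec:linear}

We keep the notation of Section~\ref{sec:blocks}, and write $\E$ for $\E_{e_0}$. The first step is to show that correlations do not travel further than from a block to its children. It rests on averaging by analytic continuation, an idea familiar from the Lloyd model \cite{Llo69} and from the Poisson kernel of random scattering \cite{MPS85}.

\begin{lemma}\label{lem:cauchy}
Let $B\ne B_0$, and let $d_B$ be the degree of $r_B$ in $B$. Given the phases of all descendants of $B$, the variable $\Lambda_B$ is Cauchy of scale $d_B$.
\end{lemma}

\begin{proof}
The conditioning fixes the real loads in $M_B$. The $2\times2$ matrix contributed by an edge $e$ has the eigenvectors $(1,\pm1)$, with eigenvalues
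\[
 -i\,\frac{1-\zeta_e}{1+\zeta_e}\qquad\text{and}\qquad-i\,\frac{1+\zeta_e}{1-\zeta_e},
 \qquad\zeta_e=e^{i\kappa_e}.
\]
Both have negative imaginary part for $|\zeta_e|<1$. Hence $M_B$ has negative definite imaginary part in the open polydisc. There $\Lambda_B$ is holomorphic, with $\operatorname{Im}\Lambda_B<0$ and $\Lambda_B(0)=-id_B$. For $t>0$ the function $\exp(-it\Lambda_B)$ is thus bounded and holomorphic, so its mean over the torus is $e^{-td_B}$.
\end{proof}

\begin{lemma}\label{lem:orth}
We have $\E X^2\le3\sum_B\E X_B^2$.
\end{lemma}

\begin{proof}
Let $B\ne B_0$, and condition on all phases other than $\kappa_{e_0}$ and those in $B$ and its children. The variable $X_B$ is a function of the phases in $B$ and of the $\Lambda_{B'}$, where $B'$ runs through the children of $B$. By Lemma~\ref{lem:cauchy}, the joint law of these is unaffected by the conditioning.

If $\widetilde B\notin\{B,B_0\}$ has the same depth as $B$, or is at least two levels deeper, then $X_{\widetilde B}$ is fixed by the conditioning. So $X_B$ and $X_{\widetilde B}$ are independent. As they have mean zero, the $X_B$ with $B\neq B_0$ of even depth are pairwise orthogonal, and so are those of odd depth. Split $X$ into these two sums and $X_{B_0}$.
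\end{proof}

\begin{lemma}\label{lem:oneblock}
If the block $B$ has $w_B$ branch vertices, then $\E X_B^2\le28(w_B+2)\beta_B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is not a bridge. Mark its root, its branch vertices and, if $B=B_0$, both endpoints of $e_0$. Summing degrees gives $w_B\le2\beta_B-2$, so the number $t$ of marked vertices satisfies $t\le w_B+2\le2\beta_B$. They divide $B$ into $q=\beta_B+t-1\le3\beta_B$ paths.

We eliminate the unmarked vertices one at a time. The pivots are quotients of principal minors of $M_B$ which do not involve $\kappa_{e_0}$. As in the proof of Lemma~\ref{lem:blocks}, they are almost surely finite and nonzero. At each step the vertex $z$ satisfies an equation $\theta\psi_z=a_1\psi_1+a_2\psi_2$, where $\theta$ is the pivot and $a_1,a_2$ are the current couplings to its two neighbours. Put $s_i=\sgn(a_i\psi_i)$. Since $(s_1+s_2)\sgn(a_1\psi_1+a_2\psi_2)=1+s_1s_2$,
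\[
 \sgn\theta-\sgn(a_1\psi_1\psi_z)-\sgn(a_2\psi_2\psi_z)
 =-\sgn\Big(\frac{a_1a_2}{\theta}\,\psi_1\psi_2\Big).
\]
Elimination replaces the two edges by one with coupling $a_1a_2/\theta$, and lowers the signature by $\sgn\theta$. It therefore leaves the expression \eqref{eq:XB} unchanged. In the end,
\[
 X_B=\sig K'-\sum_P\sgn(a_P)\,\eta(P^-)\,\eta(P^+).
\]
Here $K'$ has $t-1$ rows, $P$ runs through the paths, $P^\pm$ are the ends of $P$, $a_P$ is its coupling, and $\eta=\sgn(\psi/\psi_{r_B})$.

Adding $\pi$ to one phase on $P$ reverses $a_P$ and fixes the couplings of the other paths. So the signs of the $a_P$, $P\ne e_0$, are independent fair coins. Let $Z$ be the maximum of the modulus of the sum over $P\ne e_0$, taken over all $2^{t-1}$ possible patterns $\eta$. Then $|X_B|\le t+Z$. Hoeffding's inequality gives $\P(Z>s)\le2^te^{-s^2/(2q)}$, whence
\[
 \E Z^2\le2q(t\log2+1)\le4qt .
\]
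Thus $\E X_B^2\le2t^2+8qt\le28\,t\beta_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemmas~\ref{lem:orth} and~\ref{lem:oneblock} yield $\E_{e_0}X^2\le84(w+2)\beta$ for every edge $e_0$. Insert this into \eqref{eq:mixture}.
\end{proof}

\section{Further questions and remarks}\label{sec:questions}

Theorem~\ref{thm:main} is compatible with the conjectured linear growth, but leaves no obvious candidate for the best constant. Our proof gives no useful numerical value for $a$.

\begin{question}
Is the supremum of $\Var(\sigma)/\beta$ over all graphs with $\beta\geq1$ finite, and if so, what is its value?
\end{question}

The gain of order $\log^2N$ in Lemma~\ref{lem:expansion} has a small coefficient and has to overcome terms of order $\log N$. The counterexamples obtained in this way are therefore very large, and they rely on vertices of high degree.

\begin{question}
What is the smallest Betti number for which \eqref{eq:bound} fails? Does \eqref{eq:bound} hold if all degrees are at most three?
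\end{question}

\appendix

\section{A local limit theorem for bundles of edges}

We prove Proposition~\ref{prop:amplify}. The variables $\tau_j=\tan(\kappa_j/2)$ are independent and standard Cauchy, as are their reciprocals, and
\[
 \cot\kappa_j=\tfrac12(\tau_j^{-1}-\tau_j),\qquad
 \csc\kappa_j=\tfrac12(\tau_j^{-1}+\tau_j),\qquad
 \sgn\sin\kappa_j=\sgn\tau_j .
\]
Put $\xi_j=(\tau_j^{-1},\tau_j)$ and $Z_m=\xi_1+\dots+\xi_m$. Let $p_t$ be the product of two Cauchy densities of scale $t$, and let $\|\cdot\|$ be the total variation norm. In these coordinates $\partial_c$ becomes $\partial_1+\partial_2$. So we must show that the law $P_m$ of $Z_m/m$ and the signed measure $Q_m(D)=\E[S\,\mathbf 1_D(Z_m/m)]$ satisfy
\begin{equation}\label{eq:goal}
 \|P_m-p_1\|\to0,\qquad
 \Big\|\frac{Q_m}{\log m}+\frac2\pi(\partial_1+\partial_2)p_1\Big\|\to0 .
\end{equation}
Below, $C$ and $c_0$ denote positive absolute constants.

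\emph{Step 1: weak convergence.} We have $|(e^{ia/(m\tau)}-1)(e^{ib\tau/m}-1)|\le|ab|/m^2$. Hence
\[
 \E\,e^{i(a,b)\cdot\xi_1/m}=1-\frac{|a|+|b|}m+O(m^{-2}),
\]
and $P_m\to p_1$ weakly.

\emph{Step 2: translations.} We claim that for $m\ge4$ and $h\in\R^2$,
\begin{equation}\label{eq:shift}
 \|P_m(\cdot-h)-P_m\|\le C|h|+Ce^{-c_0m}.
\end{equation}
Let $k=\lfloor m/2\rfloor$. Among $\tau_1,\dots,\tau_k$, let $x$ be the one of largest modulus and $M$ the second largest modulus. Define $y$ and $M'$ in the same way from $\tau_{k+1}^{-1},\dots,\tau_{2k}^{-1}$. For $t\ge1$ we have $1/(2t)\le\P(|\tau_1|>t)\le1/t$, and so
\[
 \P(M\le t)\le(1+k/t)\,e^{-(k-1)/(2t)} .
\]
The same holds for $M'$. Thus the event $G=\{M,M'\ge2\}$ satisfies
\[
 \P(G^c)\le Ce^{-c_0m},\qquad \E\big[(1/M+1/M')\mathbf 1_G\big]\le C/m .
\]

Condition on the indices of $x$ and $y$ and on all the other $\tau_j$, and suppose that $G$ occurs. Then $x$ and $y$ are independent, with the density $p$ restricted to $|x|>M$ and $|y|>M'$, respectively, and normalised. The distributional derivatives of these densities have total mass at most $C/M$ and $C/M'$. Up to a constant, $Z_m=(x^{-1}+y,\,x+y^{-1})$. The Jacobian matrix of this map is
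\[
 \begin{pmatrix}-x^{-2}&1\\1&-y^{-2}\end{pmatrix}.
\]
On $|x|,|y|\ge2$ its inverse is bounded, with derivatives of size $O(|x|^{-3}+|y|^{-3})$. Let $F$ be a $C^1$ function with $|F|\le1$ and bounded gradient. Integrating by parts in $x$ and $y$, we see that the conditional expectation of $\nabla F(Z_m)$ has modulus at most $C(1/M+1/M')$. Therefore $|\E[\nabla F(Z_m)\mathbf 1_G]|\le C/m$. Applying this to the translates of $F$ along the segment from $0$ to $mh$ proves \eqref{eq:shift}.

\emph{Step 3: the first limit in \eqref{eq:goal}.} Let $\phi$ be a smooth probability density supported in the disc of radius $\delta$ about the origin. By \eqref{eq:shift}, $\|P_m-P_m*\phi\|\le C\delta+o(1)$. By Step~1 and Scheff\'e's lemma, $P_m*\phi\to p_1*\phi$ in $L^1$. Now let $\delta\to0$.

\emph{Step 4: the second limit in \eqref{eq:goal}.} For a finite measure $P$ on $\R^2$ define
\[
 \mathcal D_mP=\frac m{\log m}\,\E\Big[\mathbf 1_{\tau_1>0}\big(P(\cdot-\xi_1/m)-P(\cdot+\xi_1/m)\big)\Big].
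\]
This operator commutes with convolutions. Divide $\xi_2,\dots,\xi_m$ into two groups whose sizes differ by at most one, and let $P'$ and $P''$ be the laws of their sums divided by $m$. By exchangeability and the symmetry $\tau_1\mapsto-\tau_1$,
\[
 Q_m/\log m=(\mathcal D_mP')*P'' .
\]
By Step~3, both $P'$ and $P''$ tend to $p_{1/2}$ in total variation. Since $\E\min(1,|\xi_1|/m)\le C(\log m)/m$, the estimate \eqref{eq:shift} shows that $\|\mathcal D_mP'\|\le C$. Hence, up to errors tending to zero in total variation,
\[
 Q_m/\log m=(\mathcal D_mP')*p_{1/2}=P'*\mathcal D_mp_{1/2}.
\]

It remains to find the limit of $\mathcal D_mp_{1/2}$. The second derivatives of $p_{1/2}$ are integrable, so
\[
 \|p_{1/2}(\cdot-h)-p_{1/2}(\cdot+h)+2h\cdot\nabla p_{1/2}\|\le C|h|^2 .
\]
Moreover, $\P(|\xi_1|>m)\le C/m$, $\E[|\xi_1|^2;|\xi_1|\le m]\le Cm$, and
\[
 \E\big[\xi_1;\ \tau_1>0,\ |\xi_1|\le m\big]=\frac{\log m}\pi\,(1,1)+O(1).
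\]
It follows that $\mathcal D_mp_{1/2}\to-\frac2\pi(\partial_1+\partial_2)p_{1/2}$ in $L^1$. As $p_{1/2}*p_{1/2}=p_1$, this proves \eqref{eq:goal}.\qed

\end{document}
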